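\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{df}[lm]{Definition}

\numberwithin{equation}{section}
\newenvironment{claim}
  {\refstepcounter{equation}%
   \begin{list}{}{\setlength{\leftmargin}{3.2em}\setlength{\labelwidth}{2.7em}}%
   \item[(\theequation)]}
  {\end{list}}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Csat}{\textup{\textsc{Csat}}}
\newcommand{\npc}{\textup{\textsf{NP}}-complete}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Satisfiability in multi-valued circuits: an elementary proof]
{An elementary proof of the Idziak--Krzaczkowski theorem on multi-valued circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idziak and Krzaczkowski showed that a finite algebra from a congruence modular
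variety either has a quotient with \npc\ circuit satisfiability, or splits into
a nilpotent factor and a factor that resembles a distributive lattice.
They also showed that all quotients of such a product are tractable
if the first factor is supernilpotent.
Their proof rests on tame congruence theory and modular commutator theory.

We give a short proof of both statements that quotes no result of either theory.
Apart from textbook facts it uses only Gumm's identities for congruence modular varieties.
The algorithm is derived from the definition of supernilpotency by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Satisfiability of Boolean circuits is \npc, but it becomes easy if all gates are monotone
or all gates are linear.
One can ask which sets of gates on a larger finite domain behave like these two.
A set of gates is the same thing as a finite algebra $\m A$,
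and circuits built from these gates and constants compute the polynomials of $\m A$.
This leads to the following problem.
\begin{itemize}
\item[] $\Csat(\m A)$\\
  given circuits over $\m A$ that compute polynomials $t(\ov x)$ and $s(\ov x)$,
  decide whether the equation $t(\ov x)=s(\ov x)$ has a solution in $\m A$.
\end{itemize}

P.~Idziak and J.~Krzaczkowski \cite{ik} studied this problem for algebras
from congruence modular varieties, a class that contains groups, rings, modules and lattices.
They found that tractability of an algebra together with its quotients has only two sources,
which correspond to the linear and the monotone Boolean gates.
The goal of this paper is a short and self-contained proof of their main theorem.

\section{The results}

Call an algebra {\em DL-like} if it is a subdirect product of $2$-element algebras
that are polynomially equivalent to the $2$-element lattice.
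The one-element algebra counts as the empty product.
We prove the following result, which is Theorem~2.9 of \cite{ik}.
(Our numbering and comparisons refer to the arXiv version of that paper.)

\begin{thm}[Idziak and Krzaczkowski]
\label{thm-main}
For every finite algebra $\m A$ in a congruence modular variety the following hold.
\begin{enumerate}
\item If $\Csat(\m A')$ is \npc\ for no quotient $\m A'$ of $\m A$,
      then $\m A\cong\m N\times\m D$ with $\m N$ nilpotent and $\m D$ DL-like.
\item If $\m A\cong\m N\times\m D$ with $\m N$ supernilpotent and $\m D$ DL-like,
      then $\Csat(\m A')$ has a polynomial time algorithm for every quotient $\m A'$ of $\m A$.
\end{enumerate}
\end{thm}

The proof of (1) in \cite{ik} starts from the five local types of tame congruence theory
and the description of minimal sets in modular varieties \cite{hm}.
It excludes the Boolean type, proves two transfer principles in order to split the algebra,
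and then treats the solvable factor by commutator theory \cite{fm}
and the lattice factor by a family of partial orders, one for each join irreducible congruence.
This takes nine reductions from \npc\ problems.
Later work removes the use of quotients for Malcev algebras \cite{ikk},
treats circuits with lists \cite{ikkw},
and applies the same two theories to the languages recognized by circuits \cite{kk-classes}.
We know of no shorter proof of (1) in its full generality.

The supernilpotent factor in (2) is handled by searching for solutions of bounded support,
an idea that goes back to \cite{gr,horvath} for groups and rings.
Such solutions were obtained in \cite{ik}, and independently by M.~Kompatscher \cite{komp},
from a normal form for polynomials, Ramsey's theorem and inclusion--exclusion.
E.~Aichinger \cite{aich}, and then P.~Kawa\l{}ek and J.~Krzaczkowski \cite{kk-faster},
use instead the decomposition into factors of prime power order
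and a coordinatization of these factors over finite fields.

\medskip

Our proof of (1) looks only at subdirectly irreducible algebras.
It has two cases, distinguished by a single value of one polynomial,
and it needs three reductions from \textsc{SAT}.
The direct decomposition comes last and is given by one binary term.
The same term takes care of the quotients in (2).
Solutions of bounded support come straight from the definition of supernilpotency,
so they exist in all finite supernilpotent algebras, with no assumption on the variety.
The price is a huge exponent in the running time;
much better exponents are given in \cite{aich,kk-faster}.
The table compares the two proofs.

\medskip
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
step & in \cite{ik} & here\\
\hline\hline
local structure & five types, empty tails & Lemma \ref{lm-min}\\ \hline
nilpotent factor & centralizers, traces & Theorem \ref{thm-malcev}\\ \hline
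lattice factor & many orders, acyclicity & one order, Theorem \ref{thm-lattice}\\ \hline
decomposition & transfer principles & one term, Lemma \ref{lm-pi}\\ \hline
bounded support & normal form, Ramsey's theorem & pigeonhole, Lemma \ref{lm-unions}\\ \hline
\end{tabular}
\end{center}
\medskip

Several ingredients are borrowed, although we prove all of them.
From \cite{ik} we take the ideas behind the three reductions in Lemma~\ref{lm-hard}
(see Lemma~8.1, Theorem~6.3 and Lemma~7.1 there),
the extreme elements in \eqref{cl-top},
and the constant solutions in DL-like algebras.
Lemma~\ref{lm-min} is an easy case of the basic facts on minimal sets \cite[Chapter~2]{hm},
and the proof of \eqref{cl-two} is in the spirit of P\'alfy's theorem \cite{palfy}.
Gumm terms were applied to compatible orders in \cite{davey,mck}, as well as in \cite{ik}.
Lemma~\ref{lm-pi} is an instance of the known independence of solvable and distributive
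subvarieties of a modular variety, see \cite{herrmann} and \cite[Chapter~11]{fm}.
Lemma~\ref{lm-unions} is a weak form of the finite unions theorem of Folkman, Rado and Sanders
\cite{grs}, and its proof by Hilbert cubes follows the idea of \cite{taylor}.

\section{Background material}

All algebras are finite.
As usual they have finitely many basic operations.
We use this only to evaluate circuits in polynomial time,
which also puts $\Csat(\m A)$ in \textsf{NP}.
Finitely many fixed polynomials may be used as additional gates,
since expanding them multiplies the size of a circuit by a constant.

A relation on $A$ is {\em compatible} if all polynomials preserve it.
For a reflexive and transitive relation it suffices to check the unary polynomials,
because arguments can be changed one at a time.
The least and the largest congruence are denoted by $0_A$ and $1_A$.
An algebra is {\em subdirectly irreducible} if it has a least nonzero congruence,
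its {\em monolith}.
A {\em retraction} onto $U\subseteq A$ is a unary polynomial with range $U$
that fixes every element of $U$.
The {\em iterate} of a polynomial $f(x,\ov y)$ in the variable $x$
is its $|A|!$-fold composition with itself in that variable.
For every $\ov y$ the iterate is an idempotent function of $x$,
and it is the identity on each set that $f(\cdot,\ov y)$ permutes.

For congruences $\beta,\gamma$ we write $C(1_A,\beta;\gamma)$ if
\[
t(a,\ov c)\mathrel{\gamma} t(a,\ov d)
\quad\text{implies}\quad
t(b,\ov c)\mathrel{\gamma} t(b,\ov d)
\]
for all polynomials $t$, all $a,b\in A$ and all tuples $\ov c,\ov d$
that are $\beta$-related in each coordinate.
An algebra is {\em nilpotent} if it has congruences
$1_A=\theta_0\geq\dots\geq\theta_k=0_A$ with $C(1_A,\theta_j;\theta_{j+1})$ for all $j<k$.
Such chains can be restricted, multiplied and pulled back.
Hence subalgebras and finite products of nilpotent algebras are nilpotent,
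and $\m A$ is nilpotent whenever $\m A/\mu$ is nilpotent and $C(1_A,\mu;0_A)$ holds.

An algebra is {\em $k$-supernilpotent} \cite{bulatov,am} if the following holds
for all polynomials $f$ and all tuples $\ov a_1,\ov b_1,\dots,\ov a_k,\ov b_k,\ov u,\ov v$.
If
\[
f(\ov x_1,\dots,\ov x_k,\ov u)=f(\ov x_1,\dots,\ov x_k,\ov v)
\]
for all choices of $\ov x_j\in\set{\ov a_j,\ov b_j}$ in which at least one $\ov a_j$ is chosen,
then this equality also holds for the choice $(\ov b_1,\dots,\ov b_k)$.
An algebra is {\em supernilpotent} if it is $k$-supernilpotent for some $k\geq1$.

Congruence modularity enters only through the next theorem.

\begin{thm}[Gumm \cite{gumm}]
\label{thm-gumm}
Every congruence modular variety has ternary terms $d_0,\dots,d_n,q$ that satisfy
\[
d_0(x,y,z)=x,\qquad d_i(x,y,x)=x \ \text{ for all } i,
\]
\[
d_n(x,z,z)=q(x,z,z),\qquad q(x,x,z)=z,
\]
and, for each $i<n$, one of the identities
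$d_i(x,x,z)=d_{i+1}(x,x,z)$ and $d_i(x,z,z)=d_{i+1}(x,z,z)$.
\end{thm}

We fix such a variety and such terms.
Except in Lemma~\ref{lm-support}, all algebras belong to this variety.
The identities show that, for any elements $a,b$,
\begin{claim}\label{cl-chain}
$a$ is connected to $q(a,b,b)$ by the chain of links
$\set{d_i(a,a,b),\,d_i(a,b,b)}$, where $i=0,\dots,n$.
\end{claim}

We will also need a set on which unary polynomials are easy to control.

\begin{lm}
\label{lm-min}
Let $\m A$ be subdirectly irreducible with monolith $\mu$.
There are a set $V\subseteq A$, a retraction $e$ onto $V$
and two different $\mu$-related elements $0,1\in V$ such that
\begin{enumerate}
\item any two different elements of $A$ are separated by a unary polynomial with values in $V$,
\item every unary polynomial with values in $V$ that separates $0$ from $1$ permutes $V$.
\end{enumerate}
\end{lm}

\begin{proof}
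Among the unary polynomials $f$ that separate some pair $(a,b)\in\mu$
choose one whose range $V$ has the least size, and put $0=f(a)$ and $1=f(b)$.
The pairs separated by no unary polynomial with values in $V$ form a congruence.
It omits $(a,b)$, so it does not contain $\mu$ and therefore is $0_A$.
This gives (1).
If $g$ is as in (2), then $gf$ separates $a$ from $b$,
so its range $g(V)\subseteq V$ has at least $|V|$ elements.
This gives (2).
By (1) such a $g$ exists, and its iterate serves as $e$.
\end{proof}

\section{Some easy observations}

\begin{df}
A $2$-element set $U\subseteq A$ is a {\em lattice retract} of $\m A$
if there is a retraction onto $U$ and both lattice operations on $U$
are restrictions of polynomials.
\end{df}

This does not depend on which element of $U$ is taken to be the larger one.
Lattice retracts are supplied by the Gumm terms.

\begin{lm}
\label{lm-retract}
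Let $a\neq b$ be elements of $\m A$.
\begin{enumerate}
\item If a polynomial $d$ satisfies $d(x,y,x)=x$ on $\set{a,b}$
      and $y\mapsto d(a,y,b)$ is a retraction onto $\set{a,b}$,
      then $\set{a,b}$ is a lattice retract.
\item If $b$ covers $a$ in a compatible partial order,
      then one of the terms $d_i$ satisfies the assumptions of \textup{(1)}.
\end{enumerate}
\end{lm}

\begin{proof}
In (1) the polynomials $d(a,x,y)$ and $d(x,y,b)$ give the meet and the join for the order $a<b$.

To see (2), note that for all $i$ and all $y\in A$ we have
\[
a=d_i(a,y,a)\leq d_i(a,y,b)\leq d_i(b,y,b)=b,
\]
so that $d_i(a,y,b)\in\set{a,b}$.
Moreover $q(a,b,b)\geq q(a,a,b)=b$, so $q(a,b,b)\neq a$.
By \eqref{cl-chain} there is an $i$ with $d_i(a,a,b)\neq d_i(a,b,b)$.
By monotonicity these two values are $a$ and $b$, in this order.
\end{proof}

The next lemma contains all the reductions of the paper.

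\begin{lm}
\label{lm-hard}
Each of the following configurations makes $\Csat(\m A)$ \npc:
\begin{enumerate}
\item a lattice retract $U$, an element $u\in U$, and unary polynomials $f,g$ with values in $U$
      such that $f^{-1}(u)$ and $g^{-1}(u)$ are nonempty and disjoint;
\item a lattice retract $U$ and a polynomial equation $g(x,y)=h(x,y)$
      that has a solution in $U^2$, but none in $U^2$ with $x=y$;
\item elements $0\neq1$ and polynomials $s(v,\ov y)$ and $w(v,z)$ such that
      $s(0,\ov y)=0$ for all $\ov y$, the range of $s(1,\ov y)$ is $\set{0,1}$,
      and $w(0,0)=w(1,1)=0$, $w(1,0)=1$.
\end{enumerate}
\end{lm}

\begin{proof}
Given a CNF formula $\Phi$ in the variables $X_i$, we build in polynomial time
an equation that has a solution iff $\Phi$ is satisfiable.

In (1) order $U$ so that $u$ is the larger element.
Let $\varphi$ result from $\Phi$ by replacing the literals $X_i$ and $\neg X_i$
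with $f(x_i)$ and $g(x_i)$, and the connectives with the lattice operations of $U$.
Either one of $f(x_i),g(x_i)$ can be made equal to $u$, but never both.
Since $\varphi$ is monotone in these values, the equation $\varphi=u$ is as required.

In (2) write $U=\set{0<1}$ so that $(1,0)$ is a solution, and let $r$ be a retraction onto $U$.
Now obtain $\varphi$ by replacing $X_i$ with $r(x_i)$ and $\neg X_i$ with $r(x'_i)$,
and put $\psi=\bigvee_i\big(r(x_i)\wedge r(x'_i)\big)$.
Then $\Phi$ is satisfiable iff $\varphi=1$ and $\psi=0$ can hold together.
The pair $(\varphi\vee\psi,\psi)$ equals $(1,0)$ if they do hold,
and it equals $(0,0)$ or $(1,1)$ otherwise.
So we take the equation
\[
g(\varphi\vee\psi,\psi)=h(\varphi\vee\psi,\psi).
\]

In (3) rewrite $\Phi$ in terms of $\wedge$ and $\neg$,
give each $X_i$ its own tuple of variables $\ov y_i$, and define
\[
t_{X_i}(v)=s(v,\ov y_i),\qquad
t_{\Psi\wedge\Psi'}(v)=t_\Psi(t_{\Psi'}(v)),\qquad
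t_{\neg\Psi}(v)=w(v,t_\Psi(v)).
\]
The circuit $t_\Phi$ has linear size.
By induction $t_\Psi(0)=0$, while $t_\Psi(1)$ is the truth value of $\Psi$
under the assignment $X_i=s(1,\ov y_i)$.
Every assignment has this form, so we take the equation $t_\Phi(1)=1$.
\end{proof}

\section{Restricting Malcev behavior}

In this section and the next one, $\m A$ is subdirectly irreducible with monolith $\mu$,
and $\Csat(\m A)$ is not \npc.
Thus none of the configurations of Lemma~\ref{lm-hard} occurs in $\m A$.
We take $V,e,0,1$ from Lemma~\ref{lm-min} and put
\[
m(x,y,z)=e(q(x,y,z)).
\]
Then $m(x,x,z)=z$ for all $x\in A$ and $z\in V$.
The two cases depend on whether the other Malcev identity holds at the point $(1,0,0)$.

\begin{thm}
\label{thm-malcev}
If $m(1,0,0)=1$, then $C(1_A,\mu;0_A)$ holds
and equality is the only compatible partial order on $\m A/\mu$.
\end{thm}

\begin{proof}
Both assertions will follow from the next claim.
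\begin{claim}\label{cl-twin}
For every polynomial $t(x,\ov y)$, the equality $t(0,\ov y)=t(1,\ov y)$
holds either for all $\ov y$ or for none.
\end{claim}
Suppose that $t$ is a counterexample.
After composing it with a polynomial from Lemma~\ref{lm-min}(1),
we may assume that $t$ has values in $V$.
Replace $t$ by its iterate in $x$.
Where the equality held, it still holds.
Where it failed, $t(\cdot,\ov y)$ is now the identity on $V$, by Lemma~\ref{lm-min}(2).
Put
\[
s(v,\ov y)=m(t(v,\ov y),\,t(0,\ov y),\,0).
\]
Then $s(0,\ov y)=0$ for all $\ov y$.
The value $s(1,\ov y)$ is $0$ for tuples $\ov y$ of the first kind,
and it is $m(1,0,0)=1$ for tuples of the second kind.
Together with $w(v,z)=m(v,z,0)$ this is the configuration of Lemma~\ref{lm-hard}(3),
a contradiction.

\medskip

Let $R$ be the set of pairs $(p(0),p(1))$, where $p$ ranges over the unary polynomials.
It is a reflexive compatible relation contained in $\mu$.
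The equivalence relation generated by $R$ is a nonzero congruence, hence it is $\mu$.
\begin{claim}\label{cl-middle}
Every map $y\mapsto d_i(a,y,b)$ is constant on each $\mu$-class.
\end{claim}
Indeed, $d_i(a,p(0),z)=d_i(a,p(1),z)$ holds for $z=a$, so by \eqref{cl-twin} it holds for $z=b$.

From \eqref{cl-chain} and \eqref{cl-middle} we get $q(a,b,b)=a$ whenever $(a,b)\in\mu$.
Now the usual Malcev argument applies.
If $(a,b),(b,c)\in R$, then $q$ sends the pairs $(a,a),(a,b),(b,b)$ to $(b,a)$,
and it sends the pairs $(a,b),(b,b),(b,c)$ to $(a,c)$.
So $R$ is an equivalence relation, that is, $R=\mu$.
Hence any $\mu$-related tuples $\ov c,\ov d$ can be written as $\ov p(0),\ov p(1)$
for a tuple $\ov p$ of unary polynomials.
Applying \eqref{cl-twin} to the polynomials $t(y,\ov p(x))$ gives $C(1_A,\mu;0_A)$.

\begin{claim}\label{cl-noretract}
$\m A$ has no lattice retract.
\end{claim}
Suppose that $\set{a,b}$ is one.
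Choose a unary polynomial $p$ with values in $V$ such that $u=p(a)$ and $v=p(b)$ differ.
We have $m(0,y,y)\neq m(1,y,y)$ for $y=0$, and so for $y=u$ by \eqref{cl-twin}.
Thus $x\mapsto m(x,u,u)$ permutes $V$, and $m(v,u,u)\neq m(u,u,u)=u$.
The equation
\[
m(p(x),p(y),u)=m(v,u,u)
\]
has the solution $(b,a)$, but its left side is $u$ whenever $x=y$.
This contradicts Lemma~\ref{lm-hard}(2).

\medskip

Finally, suppose that $b/\mu$ covers $a/\mu$ in a compatible partial order on $\m A/\mu$.
By Lemma~\ref{lm-retract}(2), some $r(y)=d_i(a,y,b)$ induces a retraction
of $\m A/\mu$ onto $\set{a/\mu,b/\mu}$.
Put $a'=r(a)\in a/\mu$ and $b'=r(b)\in b/\mu$.
By \eqref{cl-middle}, $r$ maps all of $a/\mu$ to $a'$ and all of $b/\mu$ to $b'$.
Hence $d(x,y,z)=r(d_i(x,y,z))$ satisfies $d(x,y,x)=x$ on $\set{a',b'}$,
and $d(a',y,b')=r(r(y))$ is a retraction onto $\set{a',b'}$.
By Lemma~\ref{lm-retract}(1) this contradicts \eqref{cl-noretract}.
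\end{proof}

\section{Restricting lattice behavior}

We keep the assumptions and notation from the beginning of the previous section.

\begin{thm}
\label{thm-lattice}
If $m(1,0,0)\neq1$, then $\m A$ is polynomially equivalent to the $2$-element lattice.
\end{thm}

\begin{proof}
We first show that
\begin{claim}\label{cl-two}
$V=\set{0,1}$, and this set is a lattice retract.
\end{claim}
Since $e$ separates $1$ from $q(1,0,0)$, by \eqref{cl-chain} it separates
$d_i(1,1,0)$ from $d_i(1,0,0)$ for some $i$.
So $y\mapsto e(d_i(1,y,0))$ permutes $V$.
Let $d$ be the iterate of $e(d_i(x,y,z))$ in $y$.
It has values in $V$, and for $x,y,z\in V$ it satisfies
\[
d(x,y,x)=x,\qquad d(1,y,0)=y,\qquad d(x,d(x,y,z),z)=d(x,y,z).
\]
For every $y\in V-\set1$ the map $z\mapsto d(1,y,z)$ sends $1$ to $1$ and $0$ to $y$,
so it is injective on $V$ by Lemma~\ref{lm-min}(2).
Now let $c\in V-\set1$.
Then $y=d(1,0,c)$ differs from $d(1,0,1)=1$, and $d(1,y,c)=y=d(1,y,0)$.
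Injectivity gives $c=0$.
Thus $V=\set{0,1}$, and Lemma~\ref{lm-retract}(1) completes the proof of \eqref{cl-two}.

\medskip

Order $V$ by $0<1$, and let $P$ be the set of unary polynomials with range $V$.
Note that $e\in P$.
\begin{claim}\label{cl-top}
There are $\bot,\top\in A$ such that $f(\bot)=0$ and $f(\top)=1$ for all $f\in P$.
\end{claim}
Choose $f\in P$ with $f^{-1}(1)$ minimal, and let $g\in P$.
By Lemma~\ref{lm-hard}(1) the polynomial $f\wedge g$ takes the value $1$, so it belongs to $P$.
Minimality gives $f^{-1}(1)\subseteq g^{-1}(1)$.
Thus any element of $f^{-1}(1)$ serves as $\top$, and $\bot$ is found dually.

\medskip

Write $x\sqsubseteq y$ if $f(x)\leq f(y)$ for all $f\in P$.
By Lemma~\ref{lm-min}(1) this is a partial order on $A$.
It is compatible, because for $f\in P$ and a unary polynomial $p$
the composition $fp$ is constant or belongs to $P$.
Its least element is $\bot$ and its largest element is $\top$.
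In particular $0=e(\bot)\sqsubseteq e(\top)=1$,
so we can pick a cover $c$ of $0$ with $c\sqsubseteq1$.
\begin{claim}\label{cl-cover}
If $v$ covers $u$, then $\set{u,v}$ is a lattice retract
and some unary polynomial $p$ satisfies $p(u)=0$ and $p(v)=c$.
\end{claim}
The first assertion is Lemma~\ref{lm-retract}.
In particular there is a retraction $r$ onto $\set{0,c}$, and $r(1)=c$ by monotonicity.
Some $f\in P$ has $f(u)=0$ and $f(v)=1$, and we take $p=rf$.

\medskip

If $c\neq\top$, apply \eqref{cl-cover} to a covering pair with $u=c$; then $p(v)=u$.
If $0\neq\bot$, apply it to a covering pair with $v=0$; then $p(u)=v$.
In either case $p$ fixes neither $u$ nor $v$,
so the equation $p(x)=y$ on $\set{u,v}$ contradicts Lemma~\ref{lm-hard}(2).
Hence $\top=c$ covers $\bot=0$, which means that $A=V$.

All polynomials of $\m A$ are monotone, and they include the lattice operations and the constants.
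These generate all monotone operations on $\set{0,1}$, so the theorem follows.
\end{proof}

\section{Independence and decomposition}

The following lemma is used for both parts of Theorem~\ref{thm-main}.

\begin{lm}
\label{lm-pi}
Let $\m N$ be nilpotent or supernilpotent, and let $\m D$ be DL-like.
Then some binary term $\pi$ satisfies $\pi(x,y)=x$ in $\m N$ and $\pi(x,y)=y$ in $\m D$.
\end{lm}

\begin{proof}
Put $\pi_0(x,y)=y$ and $\pi_{j+1}(x,y)=q(x,\pi_j(x,y),\pi_j(x,y))$.
In each $2$-element factor of $\m D$, monotonicity gives
$q(0,1,1)\geq q(0,0,1)=1$ and $q(1,0,0)\leq q(1,1,0)=0$.
So $\m D$ satisfies $q(x,y,y)=y$, and hence $\pi_j(x,y)=y$ for all $j$.

Let $G$ be the set of all maps $y\mapsto d_i(a,y,b)$ on $N$, where $a,b\in N$.
\begin{claim}\label{cl-const}
There is a $k$ such that every composition of $k$ members of $G$ is constant.
\end{claim}
Suppose that $\theta_0\geq\dots\geq\theta_k$ witnesses the nilpotency of $\m N$.
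Since $d_i(a,y,a)$ does not depend on $y$, the condition $C(1_N,\theta_j;\theta_{j+1})$
shows that every member of $G$ maps $\theta_j$ into $\theta_{j+1}$.
This gives \eqref{cl-const}.
If $\m N$ is $k$-supernilpotent, consider the polynomial
\[
d_{i_1}(a_1,\,d_{i_2}(a_2,\dots d_{i_k}(a_k,y,x_k)\dots,x_2),\,x_1).
\]
It does not depend on $y$ as soon as one $x_j$ equals $a_j$.
By $k$-supernilpotency it does not depend on $y$ for any values $b_1,\dots,b_k$ of the $x_j$,
which again gives \eqref{cl-const}.

Let $\rho_j$ be the least equivalence relation on $N$ such that the range
of each composition of $j$ members of $G$ lies within one class.
Then $\rho_0=1_N$, $\rho_k=0_N$, and every member of $G$ maps $\rho_j$ into $\rho_{j+1}$.
So if $(a,b)\in\rho_j$, then all the links in \eqref{cl-chain} lie in $\rho_{j+1}$,
and so does $(a,q(a,b,b))$.
By induction $(x,\pi_j(x,y))\in\rho_j$ for all $x,y\in N$, and we take $\pi=\pi_k$.
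\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
We induct on $|A|$. The hypothesis passes to quotients, and the case $|A|=1$ is trivial.

Suppose that $\m A$ is subdirectly irreducible with monolith $\mu$.
If Theorem~\ref{thm-lattice} applies, then $\m A$ is DL-like.
Otherwise Theorem~\ref{thm-malcev} applies.
By induction $\m A/\mu\cong\m N\times\m D$ with $\m N$ nilpotent and $\m D$ DL-like.
If $\m D$ had two different elements $a,b$, we could order each of its $2$-element factors
so that $a\leq b$ in every coordinate.
Combined with equality on $N$, the coordinatewise order would give
a compatible partial order on $\m A/\mu$ other than equality.
Hence $\m D$ is trivial and $\m A/\mu$ is nilpotent.
Since $C(1_A,\mu;0_A)$ holds, $\m A$ is nilpotent as well.

If $\m A$ is not subdirectly irreducible, it is a subdirect product of two proper quotients.
By induction these have the form $\m N_1\times\m D_1$ and $\m N_2\times\m D_2$.
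Let $\m N$ and $\m D$ be the images of $\m A$ in $\m N_1\times\m N_2$ and $\m D_1\times\m D_2$.
Then $\m N$ is nilpotent, $\m D$ is DL-like, and $\m A$ is a subdirect product of $\m N$ and $\m D$.
For $x,y\in A$, the element $\pi(x,y)$ has the first coordinate of $x$ and the second coordinate of $y$.
Therefore $\m A$ is all of $\m N\times\m D$.
\end{proof}

\section{Polynomial time algorithms}

We start with a combinatorial lemma.
Its conclusion has exactly the shape of the premise in the definition of supernilpotency.

\begin{lm}
\label{lm-unions}
For all $k\geq0$ and $c\geq1$ there is a number $\ell(k,c)$ with the following property.
If $|S|\geq\ell(k,c)$ and $\chi$ colors the subsets of $S$ with $c$ colors,
then $S$ has pairwise disjoint nonempty subsets $T_0,T_1,\dots,T_k$ such that
$\chi(W\cup T_0)=\chi(W)$ whenever $W$ is a union of one or more of $T_1,\dots,T_k$.
\end{lm}

\begin{proof}
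We first prove the following by induction on $h$.
\begin{claim}\label{cl-cube}
If $S$ is large enough in terms of $h$ and $c$,
then it has pairwise disjoint nonempty subsets $B,E_1,\dots,E_h$
such that $\chi(B\cup W)=\chi(B)$ for every union $W$ of some of the $E_j$.
\end{claim}
The case $h=0$ is trivial.
To pass to $h+1$, take disjoint sets $X,Y\subseteq S$,
where $X$ has the size required for $h$ and $|Y|=c^{2^{|X|}}$.
Each $C\subseteq Y$ defines a coloring $Z\mapsto\chi(Z\cup C)$ of the subsets of $X$,
and there are only $|Y|$ possible colorings.
A maximal chain of subsets of $Y$ has $|Y|+1$ members,
so two of them, say $C\subsetneq C'$, define the same coloring.
Choose $B,E_1,\dots,E_h\subseteq X$ for that coloring.
Then the sets $B\cup C,\ E_1,\dots,E_h,\ C'-C$ satisfy \eqref{cl-cube} for $\chi$.

Now we induct on $k$, the case $k=0$ being trivial.
Apply \eqref{cl-cube} with $h=\ell(k-1,c)$,
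and color each $I\subseteq\set{1,\dots,h}$ by $\chi(\bigcup_{j\in I}E_j)$.
The induction hypothesis provides $T_0,\dots,T_{k-1}$, each of which is a union of some of the $E_j$.
Put $T_k=B$.
If the union $W$ includes $T_k$, then both $W$ and $W\cup T_0$ have the color $\chi(B)$.
The other unions are covered by the induction hypothesis.
\end{proof}

\begin{lm}
\label{lm-support}
Let $\m N$ be any finite $k$-supernilpotent algebra, let $o\in N$, and put $\ell=\ell(k,|N|^2)$.
For all polynomials $t,s$ of $\m N$, every value of the map $\ov x\mapsto(t(\ov x),s(\ov x))$
is attained at a tuple with fewer than $\ell$ entries different from $o$.
\end{lm}

\begin{proof}
Among the tuples at which the given value is attained
choose $\ov b$ with $S=\set{i: b_i\neq o}$ of least size, and suppose that $|S|\geq\ell$.
For $T\subseteq S$ let $\chi(T)$ be the value of $(t,s)$
at the tuple obtained from $\ov b$ by resetting the entries in $T$ to $o$.
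Take $T_0,\dots,T_k$ from Lemma~\ref{lm-unions}.

We apply the definition of $k$-supernilpotency to $t$ and to $s$.
For $j\geq1$ let $\ov x_j$ consist of the variables indexed by $T_j$,
with $\ov a_j=(o,\dots,o)$ and $\ov b_j=\ov b|_{T_j}$.
The variables indexed by $T_0$ form the last block,
with $\ov u=(o,\dots,o)$ and $\ov v=\ov b|_{T_0}$.
All other variables keep their values from $\ov b$.
The premises are the equalities $\chi(W\cup T_0)=\chi(W)$,
and the conclusion is $\chi(T_0)=\chi(\emptyset)$.
Since $T_0$ is nonempty, this contradicts the choice of $\ov b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Let $\m A=\m N\times\m D$ and let $\theta$ be a congruence of $\m A$.
After choosing representatives for its constants, an instance of $\Csat(\m A/\theta)$
asks whether $t(\ov x)\mathrel{\theta}s(\ov x)$ has a solution in $\m A$.
Fix $o\in N$ and take $\ell$ from Lemma~\ref{lm-support}.
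We will show that
\begin{claim}\label{cl-small}
if there is a solution, then there is one in which all the $D$-coordinates are equal
and fewer than $\ell$ of the $N$-coordinates differ from $o$.
\end{claim}
For $n$ variables there are $O(n^\ell)$ such tuples,
and the algorithm evaluates the circuits on all of them.

Polynomials of $\m A$ act coordinatewise, so we write $t=(t^N,t^D)$ and $s=(s^N,s^D)$.
Suppose that at some solution $t$ and $s$ take the $\theta$-related values $(a,b)$ and $(a',b')$.
Lemma~\ref{lm-support} gives a tuple $\ov u$ over $N$, with fewer than $\ell$ entries different from $o$,
such that $t^N(\ov u)=a$ and $s^N(\ov u)=a'$.
Next, if a polynomial $f$ of $\m D$ takes the value $z$, then $f(z,\dots,z)=z$,
since this holds in each $2$-element factor by monotonicity.
Thus $t^D(b,\dots,b)=b$ and $s^D(b',\dots,b')=b'$.

At the tuple with entries $(u_i,b)$ the polynomials $t$ and $s$ take the values
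$(a,b)$ and $(a',b'')$, where $b''=s^D(b,\dots,b)$.
With $\pi$ from Lemma~\ref{lm-pi}, the unary polynomial
\[
x\longmapsto\pi\big((a',b'),\,s(x,\dots,x)\big)
\]
sends $(a,b)$ to $(a',b'')$ and fixes $(a',b')$.
It preserves $\theta$, so
\[
(a',b'')\mathrel{\theta}(a',b')\mathrel{\theta}(a,b).
\]
Hence our tuple is a solution, which proves \eqref{cl-small} and the theorem.
\end{proof}

\end{document}
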